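\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bb}{\langle b\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\step}[2]{\par\medskip\underline{Step #1}: \textit{#2}\par\smallskip}
\allowdisplaybreaks

\begin{document}

\title[Global branches of a cubic Helmholtz system]{Global branches of fully nontrivial solutions of a cubic Helmholtz system}
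\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35J05, Secondary: 35B32, 35B45}
\keywords{Nonlinear Helmholtz system, global bifurcation, asymptotic phase}

\begin{abstract}
We study the continua of radial solutions of
\[
-\Delta u-\mu u=(u^2+bv^2)u,\qquad -\Delta v-\nu v=(v^2+bu^2)v\qquad\text{on }\R^3
\]
which, by a theorem of Mandel and Scheider, bifurcate from a semitrivial family $(u_0,0,b)$. We prove that each of them contains an unbounded sequence of fully nontrivial solutions, which was left open in their work. For exactly one value of the phase prescribed for $u-u_0$, all bifurcating branches reach infinity through fully nontrivial solutions. For every other admissible value, infinitely many branches are bounded and end on a second semitrivial family. The unbounded branches never extend to $b=-\infty$: they tend to $b=+\infty$ or blow up in a bounded interval of negative couplings that depends only on $\mu$ and $\nu$.
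\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the global structure of the set of radial solutions of the system
\begin{equation}\label{H}\tag{H}
\begin{cases}
-\Delta u-\mu u=(u^2+b\,v^2)u&\text{on }\R^3,\\
-\Delta v-\nu v=(v^2+b\,u^2)v&\text{on }\R^3,
\end{cases}
\end{equation}
where $\mu,\nu>0$ are fixed and $b\in\R$ is the bifurcation parameter. By a solution we mean a triple $(u,v,b)\in X_1\times X_1\times\R$ satisfying \eqref{H} classically, where $X_q$ is the space of continuous radial functions with
\[
\norm{w}_{X_q}:=\sup_{x\in\R^3}(1+|x|^2)^{q/2}|w(x)|<\infty .
\]
It is called fully nontrivial if $u\neq0$ and $v\neq0$. We identify radial functions with their profiles in $r=|x|$.

Real solutions of scalar nonlinear Helmholtz equations were obtained by Ev\'equoz and Weth \cite{EW1,EW2} with variational methods. Mandel, Montefusco and Pellacci \cite{MMP} treated the radial case by ODE techniques. In particular, for every $\alpha>0$ the radial solution $w_\alpha$ of
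\begin{equation}\label{h}\tag{h}
-\Delta w-\mu w=w^3\quad\text{on }\R^3,\qquad w(0)=\alpha
\end{equation}
belongs to $X_1$. For systems, Mandel and Scheider found dual ground states in \cite{MSdual} and introduced the bifurcation approach in \cite{MS}, see also the thesis \cite{Sch}. Their paper \cite{MS} is our starting point.

Much more is known about the Schr\"odinger system, where $\mu=\nu<0$. Bartsch, Dancer and Wang \cite{BDW} described the global branches of positive solutions. Li, Miyagaki and Wang \cite{LMW} did so for radial nodal solutions in a ball. They showed that the branches leaving a semitrivial family at some $b\neq1$ are bounded for bounded $b$ and extend to $b=+\infty$ or to $b=-\infty$. These proofs rest on nodal numbers and Liouville theorems, cf.\ also \cite{Q}. We will see that the second alternative never occurs for \eqref{H}.

\medskip
Let us recall the main theorem of \cite{MS}. For $\lambda>0$ and $g\in X_2$, let $\eta_g$ solve $\eta''+(\lambda+g)\eta=0$ with $\eta(0)=0$, $\eta'(0)=1$, and write
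\[
\eta_g=\varrho_g\sin\phi_g,\qquad \eta_g'=\sqrt\lambda\,\varrho_g\cos\phi_g,\qquad \varrho_g>0,\quad\phi_g(0)=0 .
\]
The amplitude and the asymptotic phase are the limits
\[
\rho_\lambda(g):=\lim_{r\to\infty}\varrho_g(r)>0,\qquad \omega_\lambda(g):=\lim_{r\to\infty}\big(\phi_g(r)-\sqrt\lambda\,r\big).
\]
We fix a nontrivial solution $u_0$ of the scalar equation, without loss of generality $u_0=w_{\alpha_0}$ with $\alpha_0>0$, and put $\sigma:=\omega_\mu(u_0^2)>0$. Let $\sigma_0,\tau_0\in[0,\pi)$ be the residues modulo $\pi$ of $\sigma$ and $\omega_\mu(3u_0^2)$, and let $\cT_{u_0}:=\{(u_0,0,b):b\in\R\}$. Given $\omega,\tau_1\in[0,\pi)$, the set $\cS(\omega)$ consists of the solutions outside $\cT_{u_0}$ such that
\begin{equation}\label{A}\tag{$A_\omega$}
\begin{split}
u-u_0&=c_u\,\frac{\sin(\sqrt\mu\,r+\tau_1)}{r}+O(r^{-2}),\\
v&=c_v\,\frac{\sin(\sqrt\nu\,r+\omega)}{r}+O(r^{-2})
\end{split}
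\qquad\text{as }r\to\infty
\end{equation}
for some $c_u,c_v\in\R$. For $k\in\Z$, the number $b_k(\omega)$ is defined by $\omega_\nu(b_k(\omega)u_0^2)=\omega+k\pi$. Theorem~2 of \cite{MS} states that, if $\tau_1\neq\tau_0$, the point $(u_0,0,b_k(\omega))$ lies in $\overline{\cS(\omega)}$ and its component $\cC_k(\omega)$ in this set is unbounded. Near that point, $\cC_k(\omega)$ is a curve whose other points are fully nontrivial.

The unboundedness might, however, be caused by a second line $\cT_{u_1}$ of semitrivial solutions. Remark~3(c) of \cite{MS} leaves two questions open: when does the branch run into such a line, and does $\cC_k(\omega)$ contain an unbounded sequence of fully nontrivial solutions? Our answers depend on the following result about \eqref{h}.

\begin{prop}\label{scalar}
The map $\alpha\mapsto\omega_\mu(w_\alpha^2)$ is a bijection of $(0,\infty)$ with positive derivative, and
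\[
0<\omega_\mu(3w_\alpha^2)-\omega_\mu(w_\alpha^2)\le\frac\pi2\qquad\text{for all }\alpha>0 .
\]
In particular $\sigma_0\neq\tau_0$, so that $\tau_1=\sigma_0$ is always an admissible choice.
\end{prop}

We define the \emph{branch} $\cB_k(\omega)\subset\cC_k(\omega)$ as the component of $(u_0,0,b_k(\omega))$ in
\[
\{(u_0,0,b_k(\omega))\}\cup\{(u,v,b)\in\cS(\omega):u\neq0,\ v\neq0\}.
\]
A \emph{ray} is a continuous injective curve, parametrized by $[0,\infty)$, which starts at $(u_0,0,b_k(\omega))$ and along which $\norm{u}_{X_1}+\norm{v}_{X_1}+|b|\to\infty$.

\begin{thm}\label{main}
Let $\mu,\nu>0$, $\omega\in[0,\pi)$ and $\tau_1\in[0,\pi)\setminus\{\tau_0\}$.
\begin{itemize}
\item[(i)] For every $k\in\Z$, the continuum $\cC_k(\omega)$ contains an unbounded sequence of fully nontrivial solutions.
\item[(ii)] If $\tau_1=\sigma_0$, then for every $k\in\Z$ the branch $\cB_k(\omega)$ contains a ray, and its closure meets no family $\cT_{u_1}$ with $u_1\neq u_0$.
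\item[(iii)] If $\tau_1\neq\sigma_0$ and $\omega+k\pi\ge C_0(\sigma+\pi)$, then $\overline{\cB_k(\omega)}$ is compact and meets a family $\cT_{u_1}$ with $u_1\neq\pm u_0$. Here $C_0\geq1$ depends only on $\mu,\nu$, and $C_0=1$ if $\mu=\nu$.
\end{itemize}
Hence the branches $\cB_k(\omega)$, $k\in\Z$, are all unbounded if and only if $\tau_1=\sigma_0$.
\end{thm}

Our second result says where the rays go.

\begin{thm}\label{direction}
There are constants $0<\delta<D$ and $C_1\ge1$, depending only on $\mu,\nu$, such that the following holds for $\tau_1=\sigma_0$ and all $u_0,\omega,k$.
\begin{itemize}
\item[(i)] Every ray in $\cB_k(\omega)$ is of one of two types:
\begin{itemize}
\item[(I)] $b\to+\infty$, and $\sqrt b\,(\norm{u}_{X_1}+\norm{v}_{X_1})$ eventually stays between two positive constants;
\item[(II)] $\norm{u}_{X_1}+\norm{v}_{X_1}\to\infty$, and eventually $-D<b<-\delta$.
\end{itemize}
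\item[(ii)] All rays are of type \textup{(I)} if $b_k(\omega)>C_1$, and of type \textup{(II)} if $b_k(\omega)<1/C_1$. In both cases $\cC_k(\omega)=\cB_k(\omega)$, so that the bifurcation point is the only element of $\cC_k(\omega)$ which is not fully nontrivial.
\item[(iii)] If $\mu=\nu$, one can take $C_1=1$. If in addition $b_k(\omega)<1$, then eventually $b\le-1$ along every ray.
\end{itemize}
\end{thm}

Since $b_k(\omega)\to\pm\infty$ as $k\to\pm\infty$, part (ii) covers all but finitely many $k$. The next remark describes the limits of these results.

\begin{rmk}\label{remark}
\begin{itemize}
\item[(a)] Let $\tau_1\notin\{\sigma_0,\tau_0\}$ and $k\in\Z$. Then $b$ is bounded on $\cB_k(\omega)$. Moreover, $\overline{\cB_k(\omega)}$ meets a family $\cT_{u_1}$ with $u_1\ne\pm u_0$, or $\cB_k(\omega)$ contains a ray of type \textup{(II)}. We do not decide between these possibilities when $k$ lies below the threshold in Theorem~\ref{main}(iii).
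\item[(b)] The hypothesis $\tau_1\neq\tau_0$ cannot be dropped. If $b>0$ is given, $\alpha_0$ is small enough and $\tau_1=\tau_0$, then $(u_0,0,b)\notin\overline{\cS(\omega)}$ for all $\omega$.
\item[(c)] If $\mu=\nu$, $\tau_1=\sigma_0$ and $b_k(\omega)=1$, then rays of both types exist and $\cC_k(\omega)\neq\cB_k(\omega)$. So Theorem~\ref{direction}(ii) is sharp for $\mu=\nu$. For $\mu\neq\nu$ we do not know the optimal value of $C_1$.
\end{itemize}
\end{rmk}

The proofs take place in the three-dimensional space of the data $(u(0)^2,v(0)^2,b)$. For $\tau_1=\sigma_0$, the only semitrivial solutions a branch can return to have the form $(0,\pm v_0,b)$. They turn out to carry the \emph{same} index as the starting point, so the degree argument going back to Rabinowitz \cite{Rab} rules out compactness. The use of analyticity to obtain curves is in the spirit of Dancer \cite{Dan}. In place of Liouville theorems we prove estimates between the phases and the far field amplitude which are uniform in $b$. For Proposition~\ref{scalar} we locate the zeros of $\partial_\alpha w_\alpha$, a method due to Coffman \cite{Cof} that has been developed for nodal solutions in \cite{CGY,Tang}, among others.

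Section~\ref{tools} states the auxiliary results. Theorem~\ref{main} is proved in Section~\ref{pf1}, and Theorem~\ref{direction} and Remark~\ref{remark} in Section~\ref{pf2}. The auxiliary results and Proposition~\ref{scalar} are proved in Section~\ref{pfaux}.

\section{On the asymptotic phase. A priori estimates}\label{tools}

\subsection{The asymptotic phase}
The Pr\"ufer angle satisfies
\begin{equation}\label{pruefer}
\phi_g'=\sqrt\lambda+\lambda^{-1/2}g\sin^2\phi_g ,
\end{equation}
and in particular $\phi_g\geq0$. We use the following facts from \cite[Propositions~8, 10, 11]{MS}. The limits $\rho_\lambda(g)>0$ and $\omega_\lambda(g)$ exist, and
\[
\eta_g(r)=\rho_\lambda(g)\sin(\sqrt\lambda\,r+\omega_\lambda(g))+O(1/r).
\]
The map $\omega_\lambda:X_2\to\R$ is continuous. If $w\ne0$ solves a scalar equation of the form \eqref{h}, then $b\mapsto\omega_\lambda(bw^2)$ is an increasing bijection of $\R$ which vanishes at $0$. We need a little more.

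\begin{prop}\label{analytic}
The maps $\rho_\lambda,\omega_\lambda:X_2\to\R$ are real analytic, and
\begin{align}
\sqrt\lambda\,\rho_\lambda(g)e^{\ii\omega_\lambda(g)}&=1-\int_0^\infty e^{-\ii\sqrt\lambda r}g\,\eta_g\dd r,\label{jost}\\
\omega_\lambda'(g)[\tilde g]&=\frac1{\sqrt\lambda\,\rho_\lambda(g)^2}\int_0^\infty\tilde g\,\eta_g^2\dd r.\label{deriv}
\end{align}
\end{prop}

\subsection{The shooting map}
Put $\lambda_1:=\mu$ and $\lambda_2:=\nu$. Let $\cU$ be the set of all $(s,t,b)\in\R^3$ for which the radial solution $(f_1,f_2)$ of
\[
-\Delta f_i-\lambda_if_i=g_if_i,\quad f_i(0)=1,\qquad g_1:=sf_1^2+btf_2^2,\quad g_2:=tf_2^2+bsf_1^2
\]
is global and belongs to $X_1\times X_1$. On $\cU_+:=\cU\cap\{s,t\ge0\}$ we define
\[
\cL(s,t,b):=(\sqrt s f_1,\sqrt t f_2,b).
\]
This is a solution of \eqref{H}, with $g_1=u^2+bv^2$ and $g_2=v^2+bu^2$. Conversely, any solution has the data $\Pi(u,v,b):=(u(0)^2,v(0)^2,b)\in\cU_+$, and $u=u(0)f_1$, $v=v(0)f_2$. Its \emph{phases}
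\[
\theta_1:=\omega_\mu(g_1),\qquad\theta_2:=\omega_\nu(g_2)
\]
are defined even if a component vanishes.

\begin{prop}\label{shooting}
The set $\cU$ is open, and $f_1,f_2\in X_1$ depend real analytically on $(s,t,b)\in\cU$. If $F$ is relatively closed in $\cU_+$ and $\cL(F)$ is bounded, then $F$ is compact.
\end{prop}

Thus $\theta_1,\theta_2$ are analytic on $\cU$, and $\cL$ is continuous and injective.

\subsection{A priori estimates}
For a solution with $U:=(u,v)\neq0$ we set $A_1:=|u(0)|\rho_\mu(g_1)$, $A_2:=|v(0)|\rho_\nu(g_2)$ and
\[
\cA:=(\mu A_1^2+\nu A_2^2)^{1/2},\qquad \bb:=1+|b|,\qquad a:=\bb^{1/2}\cA,\qquad h(a):=\frac{a^2}{1+a}.
\]

\begin{prop}\label{apriori}
There are positive constants $c,C$ and $\delta<D$, depending only on $\mu,\nu$, such that every solution with $U\ne0$ has the following properties.
\begin{itemize}
\item[(a)] $\norm{U}_{X_1}\le C(1+a)^4\cA$.
\item[(b)] If $b\ge-\delta$, then $\sqrt\mu\,\theta_1+\sqrt\nu\,\theta_2\ge c\,h(a)$.
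\item[(c)] If $b\le-D$, then $\sqrt\mu\,\theta_1+\sqrt\nu\,\theta_2\le-c\,h(a)$.
\item[(d)] If $b=1$, then $\theta_1,\theta_2\ge c\,h(a)$, and $\omega_\lambda(\varepsilon|U|^2)\le C\varepsilon^{1/4}h(a)$ for $0<\varepsilon\le1$ and $\lambda\in\{\mu,\nu\}$.
\end{itemize}
\end{prop}

We record two consequences. By (a), (b) and (c), for each $M$ there is $C_M$ such that
\begin{equation}\label{bound}
|\theta_1|,|\theta_2|\le M,\ \ b\notin(-D,-\delta)\quad\Longrightarrow\quad \bb^{1/2}\big(\cA+\norm{U}_{X_1}\big)\le C_M .
\end{equation}
For $b=1$ we have $g_1=g_2=|U|^2$. So (d) gives a constant $C_0\geq1$, with $C_0=1$ if $\mu=\nu$, such that
\begin{equation}\label{barrier}
b=1,\ \ U\ne0\quad\Longrightarrow\quad 0<\theta_1/C_0\le\theta_2\le C_0\theta_1 .
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{pf1}

\subsection*{The setting}
Let $\vartheta:=\omega+k\pi$, $b_*:=b_k(\omega)$, $s_0:=\alpha_0^2$ and $P_*:=(s_0,0,b_*)$. For a solution with $u(0)>0$, the first condition in \eqref{A} is equivalent to
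\[
\Gamma:=\sqrt s\,\rho_\mu(g_1)\sin(\theta_1-\tau_1)=d:=\alpha_0\,\rho_\mu(u_0^2)\sin(\sigma-\tau_1),
\]
and the second one says that $v=0$ or $\theta_2\in\omega+\pi\Z$. Note that $d=0$ if and only if $\tau_1=\sigma_0$. In that case we put
\[
G:=(\theta_1-\sigma,\ \theta_2-\vartheta)\qquad\text{on }\cU_+ .
\]
Otherwise, let $J$ be the component of $\R\setminus(\tau_1+\pi\Z)$ containing $\sigma$, and put
\[
G:=(\Gamma-d,\ \theta_2-\vartheta)\qquad\text{on }\cU_+\cap\{s>0,\ \theta_1\in J\}.
\]
In both cases the zero set $Z_\vartheta$ of $G$ is closed in $\cU_+$, and the solutions in $\cL(Z_\vartheta)$ satisfy \eqref{A}. Let $\cK$ be the component of $P_*$ in $Z_\vartheta$. On the connected set $\cB_k(\omega)$ we have $u(0)>0$, and the phases are continuous. Hence
\begin{equation}\label{proj}
\Pi\big(\overline{\cB_k(\omega)}\big)\subset\cK .
\end{equation}

The set $Z_\vartheta$ is a closed semianalytic subset of an open subset of $\R^3$. By the theorem of {\L}ojasiewicz \cite{Loj}, such a set is homeomorphic to a locally finite simplicial complex. So $Z_\vartheta$ is locally connected and $\cK$ is arcwise connected. If $\cK$ is not compact, K\"onig's lemma gives an injective curve in $\cK$ which starts at $P_*$ and eventually leaves every compact set. By Proposition~\ref{shooting}, its image under $\cL$ is a ray.

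Points of $Z_\vartheta$ with $st=0$ will be called \emph{boundary points}. We will see that there are finitely many. The coordinates
\[
\xi:=s-t,\qquad b,\qquad m:=\min\{s,t\}
\]
identify $\{s,t\ge0\}$ with $\R^2\times[0,\infty)$. The \emph{index} of a boundary point is its Brouwer index as a zero of $(\xi,b)\mapsto G|_{m=0}$.

\begin{lem}\label{degree}
If $Z_\vartheta$ has finitely many boundary points, then the indices of those lying in a compact component add up to zero.
\end{lem}

\begin{proof}
By local connectedness, a component is relatively open in $Z_\vartheta$. If it is compact, it has a bounded relatively open neighborhood $O\subset\R^2\times[0,\infty)$ whose closure lies in the domain of $G$ and contains no other zeros. By the generalized homotopy invariance, the degree of $G(\cdot,\cdot,m)$ on the slice of $O$ at height $m$ does not depend on $m$. For $m=0$ it is the sum of the indices, and for large $m$ the slice is empty.
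\end{proof}

\subsection*{The case $\tau_1=\sigma_0$}

\step{1}{The boundary points.}
For $t=0$ we have $\theta_1=\omega_\mu(w_{\sqrt s}^2)$ and $\theta_2=\omega_\nu(b\,w_{\sqrt s}^2)$, where $w_0:=0$. By Proposition~\ref{scalar}, $P_*$ is the only zero of $G$ with $t=0$. There $\xi=s$, and Proposition~\ref{scalar} and \eqref{deriv} give
\[
\partial_\xi\theta_1>0,\qquad\partial_b\theta_1=0,\qquad\partial_b\theta_2>0 .
\]
So $P_*$ has index $+1$.

For $s=0$ we apply Proposition~\ref{scalar} with $\nu$ in place of $\mu$. If $\vartheta\le0$, there is no zero with $s=0$. If $\vartheta>0$, there is exactly one, namely $P_{**}=(0,v_0(0)^2,b_{**})$, where $v_0$ is the scalar solution with $v_0(0)>0$ and
\[
\omega_\nu(v_0^2)=\vartheta,\qquad\text{and}\qquad\omega_\mu(b_{**}v_0^2)=\sigma .
\]
Now $\xi=-t$, so that $\partial_\xi\theta_2<0$, $\partial_b\theta_2=0$ and $\partial_b\theta_1>0$. The Jacobian determinant equals $-\partial_b\theta_1\,\partial_\xi\theta_2>0$. Thus $P_{**}$ has index $+1$ as well.

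\step{2}{Existence of a ray.}
By Step~1 and Lemma~\ref{degree}, $\cK$ is not compact. Take an injective curve in $\cK$ from $P_*$ to infinity. Near $P_{**}$, the Implicit Function Theorem represents $Z_\vartheta$ as a graph over $s\in[0,\varepsilon)$. An injective curve cannot pass through the end point of such an arc. Hence $s,t>0$ on our curve except at its starting point, and its image under $\cL$ is a ray in $\cB_k(\omega)$.

Finally, let $(u_1,0,b)\in\overline{\cB_k(\omega)}$. Then $u_1(0)\ge0$, and $\Pi(u_1,0,b)=P_*$ by \eqref{proj}. So $u_1=u_0$. This proves (ii), and also (i) in the present case.

\subsection*{The case $\tau_1\notin\{\sigma_0,\tau_0\}$}

\step{1}{The boundary points.}
Boundary points now have $t=0$. The function $\gamma(s):=\Gamma(s,0,b)-d$ does not depend on $b$. We consider it on $\{s>0:\omega_\mu(w_{\sqrt s}^2)\in J\}$, which is a bounded interval by Proposition~\ref{scalar}. It is analytic and tends to $-d\neq0$ at both ends, so it has finitely many zeros $s_0,s_1,\dots,s_n$. Differentiating \eqref{jost} along the family $w_\alpha$, and using $r\,\partial_\alpha w_\alpha=\eta_{3w_\alpha^2}$, we find
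\begin{equation}\label{tangent}
\frac{\mathrm d}{\mathrm d\alpha}\Big(\alpha\,\rho_\mu(w_\alpha^2)\,e^{\ii\omega_\mu(w_\alpha^2)}\Big)=\rho_\mu(3w_\alpha^2)\,e^{\ii\omega_\mu(3w_\alpha^2)} .
\end{equation}
This identity does not rely on Proposition~\ref{scalar}. Since $\tau_1\ne\tau_0$, it shows that $\gamma'(s_0)\ne0$.

Put $u_j:=w_{\sqrt{s_j}}$, and define $\beta_j(\vartheta)$ by $\omega_\nu(\beta_j(\vartheta)u_j^2)=\vartheta$. The boundary points of $Z_\vartheta$ are the points $P_j(\vartheta):=(s_j,0,\beta_j(\vartheta))$, with $P_0(\vartheta)=P_*$. As $\theta_2(s_j,0,\cdot)$ is strictly increasing, a linear homotopy deforms $G|_{m=0}$ near $P_j(\vartheta)$ into $(\gamma(s),b-\beta_j(\vartheta))$. So the index $\iota_j$ of $P_j(\vartheta)$ is the index of $s_j$ as a zero of $\gamma$. It does not depend on $\vartheta$, and $\iota_0\neq0$.

\step{2}{Proof of (i).}
By Lemma~\ref{degree}, $\cK\neq\{P_*\}$, and hence $\cL(\cK)\subset\cC_k(\omega)$. If $\cK$ is not compact, this set is unbounded, and all but finitely many of its elements are fully nontrivial.

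If $\cK$ is compact, Lemma~\ref{degree} provides $j\neq0$ with $P_j(\vartheta)\in\cK$ and $\iota_j\neq0$. The line $\cT_{u_j}$ lies in $\cS(\omega)$, hence in $\cC_k(\omega)$. Let $l\in\Z$. By Lemma~\ref{degree} again, the component of $P_j(\omega+l\pi)$ in $Z_{\omega+l\pi}$ is not a single point. Its image under $\cL$ is a connected subset of $\overline{\cS(\omega)}$ which meets $\cT_{u_j}$, so it lies in $\cC_k(\omega)$. Thus $\cC_k(\omega)$ contains fully nontrivial solutions arbitrarily close to $(u_j,0,\beta_j(\omega+l\pi))$. Since $\beta_j(\omega+l\pi)\to\infty$ as $l\to\infty$, assertion (i) follows.

\step{3}{Proof of (iii).}
Let $\vartheta\ge C_0(\sigma+\pi)$. On $Z_\vartheta$ we have $|\theta_1-\sigma|<\pi$, so by \eqref{barrier} this set contains no point with $b=1$. Applying \eqref{barrier} to $(u_0,0,1)$ gives $\omega_\nu(u_0^2)\le C_0\sigma<\vartheta$, that is, $b_*>1$. Hence $b>1$ on $\cK$. Moreover,
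\begin{equation}\label{ampl}
\cA\ge\sqrt\mu\,A_1\ge\sqrt\mu\,|d|>0\qquad\text{on }Z_\vartheta .
\end{equation}
So \eqref{bound} bounds both $b$ and $\norm U_{X_1}$ on $\cK$. By Proposition~\ref{shooting}, $\cK$ is compact, and by \eqref{proj} so is $\overline{\cB_k(\omega)}$.

By Lemma~\ref{degree}, $\cK$ contains a boundary point other than $P_*$. We follow an arc in $\cK$ from $P_*$ until it first reaches such a point $P_j(\vartheta)$. Its image under $\cL$ lies in $\cB_k(\omega)$, except for the end point, which belongs to $\cT_{u_j}$ with $u_j\ne\pm u_0$. \hfill$\square$

\section{Proof of Theorem~\ref{direction}}\label{pf2}

We keep the notation of the case $\tau_1=\sigma_0$, so that $\theta_1=\sigma$ and $\theta_2=\vartheta$ on $\cK$. The constants $\delta,D$ are those of Proposition~\ref{apriori}.

\step{1}{The two types.}
By \eqref{bound}, $\bb\norm U_{X_1}^2$ is bounded on $\cK\cap\{b\notin(-D,-\delta)\}$. On the other hand, \eqref{pruefer} gives
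\[
\sqrt\mu\,\sigma\le\int_0^\infty(u^2+\max\{b,0\}\,v^2)\dd r\le C\,(1+\max\{b,0\})\norm U_{X_1}^2 .
\]
It follows that $b$ is bounded from below on $\cK$. So the solutions with $b\le-D$, and those with $-\delta\le b\le M$ for any given $M$, form bounded subsets of $\cB_k(\omega)$. A ray eventually avoids these sets. By continuity, either $b\to+\infty$ or eventually $b\in(-D,-\delta)$. Together with the two estimates above, this proves (i).

\step{2}{The thresholds.}
We first choose $C_1$ such that
\begin{equation}\label{thr}
b_*>C_1\ \Longrightarrow\ \vartheta>C_0\sigma,\qquad\qquad b_*<1/C_1\ \Longrightarrow\ \vartheta<\sigma/C_0 .
\end{equation}
For $\mu=\nu$ this holds with $C_1=1$, because $C_0=1$ and $\omega_\mu(1\cdot u_0^2)=\sigma$. In general, let $\cA_0$ be the value of $\cA$ for $U=(u_0,0)$. Proposition~\ref{apriori}(d) for $(u_0,0,1)$ gives $c\,h(\cA_0)\le\sigma\le C h(\cA_0)$, as well as $\vartheta\le Cb_*^{1/4}h(\cA_0)$ if $0<b_*\le1$. If $b_*\le0$, then $\vartheta\le0$. If $b_*\ge1$, part (b) for $(u_0,0,b_*)$ yields
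\[
\sqrt\mu\,\sigma+\sqrt\nu\,\vartheta\ge c\,h(\sqrt{b_*}\,\cA_0)\ge c\sqrt{b_*}\,h(\cA_0).
\]
Hence \eqref{thr} holds for some $C_1=C_1(\mu,\nu)\geq1$.

In either case of \eqref{thr}, the set $Z_\vartheta$ does not meet $\{b=1\}$, by \eqref{barrier}. So $b-1$ has the sign of $b_*-1$ on $\cK$, which determines the type of all rays. Furthermore $P_{**}\notin\cK$, if this point exists. Indeed, apply \eqref{barrier} to $(0,v_0,1)$. If $\vartheta>C_0\sigma$, we get $\omega_\mu(v_0^2)>\sigma$, so $b_{**}<1<b_*$. If $\vartheta<\sigma/C_0$, we get $\omega_\mu(v_0^2)<\sigma$, so $b_{**}>1>b_*$.

\step{3}{The equality $\cC_k(\omega)=\cB_k(\omega)$.}
Let $\widehat\cK$ be the union of $\cL(\cK)$ and its image under $v\mapsto-v$. It is closed and connected. As $P_*$ is the only boundary point in $\cK$, we have $\widehat\cK\subset\cB_k(\omega)\subset\cC_k(\omega)$. It remains to see that $\widehat\cK$ is open in $\overline{\cS(\omega)}$.

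Let $(u,v,b)\in\cS(\omega)$ be close to a given point of $\widehat\cK$. Then $u(0)>0$, so $\theta_1\in\sigma+\pi\Z$, and by continuity $\theta_1=\sigma$. If $v=0$, Proposition~\ref{scalar} would give $u=u_0$, which is excluded in $\cS(\omega)$. So $v\neq0$, and in the same way $\theta_2=\vartheta$. Since $\cK$ is open in $Z_\vartheta$, we obtain $(u,v,b)\in\widehat\cK$. As $\widehat\cK$ is closed, the same is true for nearby points of $\overline{\cS(\omega)}$. This proves (ii).

\step{4}{The case $\mu=\nu$, $b_*<1$.}
As in \cite{BDW,LMW}, we consider $p_\pm:=u\pm v$. These functions solve
\[
-\Delta p_\pm-\mu p_\pm=g_\pm p_\pm,\qquad g_\pm:=\tfrac{1+b}4\,p_\pm^2+\tfrac{3-b}4\,p_\mp^2 .
\]
On $\cK$ we have $p_\pm(0)\ne0$, since otherwise $u=\mp v$ and $\sigma=\vartheta$. Comparing far fields gives
\[
p_\pm(0)\,\rho_\mu(g_\pm)\sin\big(\omega_\mu(g_\pm)-\vartheta\big)=A_1\sin(\sigma-\vartheta),
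\]
and $A_1>0$ on $\cK$ by Step~2. So each of the continuous functions $\omega_\mu(g_\pm)$ lies in $\vartheta+\pi\Z$ either everywhere or nowhere on $\cK$. In both cases it is bounded.

For $-1<b<1$, the pair $\frac12\sqrt{1+b}\,(p_+,p_-)$ solves \eqref{H} with the coupling $\tilde b=\frac{3-b}{1+b}>1$, and its phases are $\omega_\mu(g_\pm)$. Since $1+\tilde b=4/(1+b)$, estimate \eqref{bound} bounds $\norm{p_\pm}_{X_1}$ uniformly on $\cK\cap\{-1<b<1\}$. A ray eventually avoids this set, and $b<1$ on $\cK$. This proves (iii). \hfill$\square$

\subsection*{Proof of Remark~\ref{remark}}
(a) By \eqref{bound} and \eqref{ampl}, the part of $\cL(\cK)$ with $b\notin(-D,-\delta)$ is bounded. In particular $b$ is bounded on $\cK$. If $\cK$ has a boundary point other than $P_*$, we argue as at the end of Section~\ref{pf1}. If not, Lemma~\ref{degree} shows that $\cK$ is not compact. We then obtain a ray in $\cB_k(\omega)$, which must be of type (II).

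(b) Write $\Gamma=\sqrt s\,\chi$ with $\chi:=\rho_\mu(g_1)\sin(\theta_1-\tau_0)$. By \eqref{deriv}, $\partial_s\theta_1$ and $\partial_t\theta_1$ are positive at $(0,0,b)$. Also $\tau_0\to0$ as $s_0\to0$. Hence, at the point $(s_0,0,b)$, the derivatives $\chi_s,\chi_t$ have positive limits and $\chi_{ss}$ stays bounded as $s_0\to0$. At this point $\Gamma_s=0$ by \eqref{tangent}, that is, $\chi=-2s_0\chi_s$. So for small $s_0$,
\[
\Gamma_{ss}=\tfrac32s_0^{-1/2}\chi_s+s_0^{1/2}\chi_{ss}>0,\qquad\Gamma_t>0 .
\]
As $\Gamma(s,0,\cdot)$ is constant, the equation $\Gamma=d$ forces $(s,t)=(s_0,0)$ in a neighborhood of $(s_0,0,b)$ in $\cU_+$.

(c) Follow the circle $(u_0\cos\varphi,u_0\sin\varphi,1)$ from $\varphi=0$ to $\varphi=\pi/4$. Then follow the diagonal solutions $u=v=(1+b)^{-1/2}u_0$ towards $b=\infty$ or towards $b=-1$. The same circle shows that $(0,u_0,1)\in\cC_k(\omega)$. \hfill$\square$

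\section{Proofs of the Results in Section~\ref{tools}}\label{pfaux}

\subsection{Proof of Propositions~\ref{analytic} and~\ref{shooting}}
Let $j_\lambda(r):=\sin(\sqrt\lambda r)/(\sqrt\lambda r)$ and
\[
V_\lambda F(r):=\frac1{\sqrt\lambda\,r}\int_0^r\sin\big(\sqrt\lambda(r-x)\big)\,xF(x)\dd x .
\]
Then $(1+r^2)^{1/2}|V_\lambda F(r)|\le C\int_0^rx|F(x)|\dd x$, so $V_\lambda:X_3\to X_1$ is bounded. If $g\in X_2$, iterating this inequality shows that the $n$-th power of $f\mapsto V_\lambda(gf)$ has norm at most $(C\norm g_{X_2})^n/n!$ on $X_1$. The same applies to systems with matrix-valued $g$. Hence $f\mapsto f+V_\lambda(gf)$ is invertible, with inverse bounded in terms of $\norm g_{X_2}$.

The function $f=\eta_g/r$ solves $f+V_\lambda(gf)=j_\lambda$, so it depends analytically on $g$. Next, $\zeta:=\eta_g'+\ii\sqrt\lambda\,\eta_g=\sqrt\lambda\,\varrho_ge^{\ii\phi_g}$ satisfies $\zeta'=\ii\sqrt\lambda\,\zeta-g\eta_g$. Integration gives \eqref{jost}. Since $\omega_\lambda$ is continuous and $\rho_\lambda>0$, both maps are analytic. Integrating the derivative of the Wronskian of $\eta_g$ and $\eta_{\hat g}$ yields
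\[
\sqrt\lambda\,\rho_\lambda(g)\rho_\lambda(\hat g)\sin\big(\omega_\lambda(\hat g)-\omega_\lambda(g)\big)=\int_0^\infty(\hat g-g)\,\eta_g\eta_{\hat g}\dd r,
\]
and \eqref{deriv} follows.

The problem defining $\cU$ reads $f_i+V_{\lambda_i}(g_if_i)=j_{\lambda_i}$ for $i=1,2$. This is a polynomial equation in $X_1\times X_1$ whose linearization in $(f_1,f_2)$ is invertible, as we have just seen. The analytic Implicit Function Theorem gives the first part of Proposition~\ref{shooting}.

If $\cL(F)$ is bounded, then so is $F$. The $g_i$ are bounded in $X_2$ on $F$, hence the $f_i$ are bounded in $X_1$. The differential equations bound $f_i'$ locally. So every sequence in $F$ has a subsequence along which $(s,t,b)$ converges and the $f_i$ converge locally uniformly. The limit functions lie in $X_1$ and solve the integral equations. Thus the limit point belongs to $\cU_+$, and hence to $F$. \hfill$\square$

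\subsection{Proof of Proposition~\ref{apriori}}
We begin with a bound for the Pr\"ufer angle.

\begin{lem}\label{upper}
Let $g,H\in X_2$ with $g\le H$ and $H\ge0$. Let $R\ge1$ and $N>0$ satisfy $\int_0^R(H+r^2H^2)\dd r\le N$. Then
\[
\phi_g(R)-\sqrt\lambda\,R\le C_\lambda\min\{N,(NR)^{1/4}\}.
\]
\end{lem}

\begin{proof}
The bound $C_\lambda N$ follows from \eqref{pruefer}, and it suffices if $N\le1$. Let $N\ge1$ and
\[
\kappa(r):=\sqrt\lambda+\min\{N,\beta r^{-2/3}\},\qquad\beta:=N^{1/4}R^{-1/12}.
\]
Let $\psi$ be the continuous argument of $\eta_g'+\ii\kappa\eta_g$ with $\psi(0)=0$. Then $|\psi-\phi_g|<\pi/2$, and almost everywhere
\[
\psi'=\kappa\cos^2\psi+\frac{\lambda+g}\kappa\sin^2\psi+\frac{\kappa'}\kappa\sin\psi\cos\psi\le\kappa+\frac H\kappa+\frac{|\kappa'|}\kappa .
\]
We have $\int_0^R\kappa\le\sqrt\lambda R+3(NR)^{1/4}$ and $\int_0^R|\kappa'|/\kappa\le\log(1+N/\sqrt\lambda)$. By the Cauchy--Schwarz inequality,
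\[
\int_0^R\frac H\kappa\le\frac1N\int_0^RH+\frac1\beta\int_0^Rr^{2/3}H\le1+\sqrt3\,(NR)^{1/4}.
\]
As $N,R\ge1$, the claim follows.
\end{proof}

From now on, $c$ and $C$ denote positive constants depending only on $\mu,\nu$. Put $Y=(y,z):=rU$, $\mathbf M:=\operatorname{diag}(\mu,\nu)$ and $Q(Y):=y^4+2by^2z^2+z^4$. Then
\begin{equation}\label{Y}
Y''+\mathbf MY+\frac{\nabla Q(Y)}{4r^2}=0 .
\end{equation}
The functions $e:=|Y'|^2+\mathbf MY\cdot Y$ and $E:=e+Q(Y)/(2r^2)$ tend to $\cA^2$ as $r\to\infty$, and $E'=-Q(Y)/r^3$. Let $\phi_i$ be the Pr\"ufer angle belonging to $\lambda_i$ and $g_i$. Then $y^2=\varrho_1^2\sin^2\phi_1$ and $z^2=\varrho_2^2\sin^2\phi_2$ with functions $\varrho_i\ge0$ satisfying $e=\mu\varrho_1^2+\nu\varrho_2^2$. We set
\[
\lambda_0:=\min\{\mu,\nu\},\qquad R:=(1+3/\lambda_0)(1+a).
\]

\step{1}{The region $r\ge R$.}
If $r\ge R$ and $e\le2\cA^2$ on $[r,\infty)$, then $|Q(Y)|\le\bb|Y|^4\le4a^2\cA^2/\lambda_0^2$ there. Integrating $E'$ we get
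\[
|e(r)-\cA^2|\le\frac{4a^2\cA^2}{\lambda_0^2r^2}\le\frac49\cA^2 .
\]
By continuity, $\frac12\cA^2\le e\le\frac32\cA^2$ on all of $[R,\infty)$. On this interval $|g_i|\le\bb|Y|^2/r^2\le\lambda_0/6$, and so $\frac12\sqrt{\lambda_i}\le\phi_i'\le\frac32\sqrt{\lambda_i}$. Hence there is $c>0$ such that, in each unit subinterval, each of the sets $\{|\sin\phi_i|<c\}$ has measure at most $\frac14$. This gives
\begin{equation}\label{avg}
\int_R^\infty r^{-2}\sin^4\phi_1\sin^4\phi_2\dd r\ge\frac cR .
\end{equation}
Put $I_1:=u^2\sin^2\phi_1+v^2\sin^2\phi_2$ and $I_2:=v^2\sin^2\phi_1+u^2\sin^2\phi_2$. Each of the functions $I_1$, $I_2$, $|U|^2$, $|U|^2\sin^2\phi_i$ lies between
\[
r^{-2}(\varrho_1^2+\varrho_2^2)\sin^4\phi_1\sin^4\phi_2\qquad\text{and}\qquad r^{-2}(\varrho_1^2+\varrho_2^2).
\]
Since $\cA^2/R$ is a constant multiple of $h(a)/\bb$, \eqref{avg} shows that each of these functions $F$ satisfies
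\begin{equation}\label{outer}
c\,\frac{h(a)}\bb\le\int_R^\infty F\dd r\le C\,\frac{h(a)}\bb .
\end{equation}

\step{2}{The region $r\le R$. Proof of (a).}
We use a Pohozaev identity in which the quartic term cancels:
\[
\big(rE-\tfrac12Y\cdot Y'\big)'=\tfrac12|Y'|^2+\tfrac32\mathbf MY\cdot Y\ge\tfrac12e .
\]
Integrate it over $(0,R)$ and use Step~1 at $r=R$. With Hardy's inequality we obtain
\begin{equation}\label{inner}
\int_0^R\big(|Y'|^2+|Y|^2+|U|^2\big)\dd r\le CR\cA^2 .
\end{equation}
In particular $|Y(r)|^2\le CrR\cA^2$ on $[0,R]$. Then \eqref{Y} gives $|Y''|\le C\cA(R+a^2R^{3/2}r^{-1/2})$ there. Integrating from $R$, we find $|Y'|\le CR^4\cA$. Together with Step~1 this shows $|U|\le CR^4\cA$ and $r|U|\le CR\cA$ on $[0,\infty)$, which is (a).

\step{3}{An upper bound for the phase if $|1+b|\ge1$.}
Let $\Xi:\R^2\to\R^2$ be Lipschitz with $\Xi(0)=0$. Multiplying \eqref{Y} by $\Xi(Y)$, integrating by parts and using \eqref{inner}, we get
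\[
\Big|\int_0^Rr^{-2}\,\Xi(Y)\cdot\tfrac14\nabla Q(Y)\dd r\Big|\le C_\Xi R\cA^2 .
\]
For $\Xi(Y)=\frac{y^2-z^2}{y^2+z^2}(y,-z)$ we have $\Xi\cdot\frac14\nabla Q=(y^2-z^2)^2$, whatever the value of $b$. For $\Xi(Y)=Y$ we have $\Xi\cdot\frac14\nabla Q=(y^2-z^2)^2+2(1+b)y^2z^2$. Since $|Y|^4=(y^2-z^2)^2+4y^2z^2$ and $|1+b|\ge1$, it follows that
\[
\int_0^Rr^2|U|^4\dd r\le CR\cA^2 .
\]
Let $0<\varepsilon\le1$, $g\le\varepsilon|U|^2$ and $\lambda\in\{\mu,\nu\}$. Lemma~\ref{upper} applies with $H=\varepsilon|U|^2$ and $N=C\varepsilon Ra^2/\bb$. Using its first bound for $a\le1$ and its second for $a\ge1$, we arrive at
\begin{equation}\label{innerphase}
\phi_g(R)-\sqrt\lambda\,R\le C\big(\varepsilon/\bb\big)^{1/4}h(a).
\end{equation}

\step{4}{Proof of (b), (c) and (d).}
Part (d) follows from \eqref{pruefer}, \eqref{outer} and \eqref{innerphase}. For the other parts, let
\[
\Lambda(r):=\sqrt\mu\,\phi_1(r)+\sqrt\nu\,\phi_2(r)-(\mu+\nu)r .
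\]
Then $\Lambda(0)=0$, $\Lambda(\infty)=\sqrt\mu\,\theta_1+\sqrt\nu\,\theta_2$ and $\Lambda'=I_1+bI_2$.

If $b\le-2$, then $g_i\le|U|^2$. So \eqref{innerphase} and \eqref{outer} give
\[
\Lambda(\infty)\le\Big(C\bb^{-1/4}+\frac C\bb-c\,\frac{|b|}\bb\Big)h(a),
\]
and (c) follows for large $D$.

If $b\ge0$, then $\Lambda'\ge0$, and \eqref{outer} gives $\Lambda(\infty)\ge c\,h(a)$. Finally, let $-1\le b<0$ and $0\le r_0\le R$. Since $\phi_i\ge0$, we have $\Lambda(r_0)\ge-(\mu+\nu)r_0$. Hence, for some $c_1=c_1(\mu,\nu)>0$,
\[
\Lambda(\infty)\ge c_1h(a)-(\mu+\nu)r_0-|b|\int_{r_0}^\infty|U|^2\dd r .
\]
If $a\le1$, we take $r_0=0$. If $a\ge1$, we take $r_0=c_2a$ with $c_2:=\min\{1,\frac{c_1}{4(\mu+\nu)}\}$, and use $|U|^2\le|Y|^2/r_0^2$ on $[r_0,R]$. In both cases $(\mu+\nu)r_0\le\frac12c_1h(a)$, and by \eqref{inner} and \eqref{outer} the last integral is at most $Ch(a)$. This proves (b) for small $\delta$. \hfill$\square$

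\subsection{Proof of Proposition~\ref{scalar}}
Let $y:=rw_\alpha$ and $W:=\partial_\alpha y=\eta_{3w_\alpha^2}$, so that
\[
y''+\mu y+\frac{y^3}{r^2}=0,\qquad W''+\Big(\mu+\frac{3y^2}{r^2}\Big)W=0 .
\]
Put $e:=y'^2+\mu y^2$ and $\cE:=y'W'-y''W$. Differentiation gives $\cE'=-2y^3W/r^3$, and then
\begin{equation}\label{ident}
(r\cE-y'W)'=2\mu\,yW .
\end{equation}

\step{1}{We have $e(r)\ge\mu y(x)^2$ for $0<x<r$.}
Let $\ell:=|y(x)|$. We may assume $|y(r)|<\ell$. Let $x_1$ be the last point in $[x,r]$ where $|y|=\ell$. The function
\[
T(\zeta):=e(\zeta)-\mu\ell^2+\frac{y(\zeta)^4-\ell^4}{2\zeta^2}
\]
satisfies $T(x_1)=y'(x_1)^2\ge0$, and $T'(\zeta)=(\ell^4-y(\zeta)^4)/\zeta^3\ge0$ on $[x_1,r]$. So $e(r)-\mu\ell^2\ge T(r)\ge0$.

\step{2}{The zeros of $W$.}
The Pr\"ufer angles $\phi$ of $y$ and $\tilde\phi$ of $W$ are strictly increasing. For $j\ge0$, define $r_j,c_j,z_j$ by
\[
\phi(r_j)=j\pi,\qquad\phi(c_j)=(j+\tfrac12)\pi,\qquad\tilde\phi(z_j)=j\pi .
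\]
These are the zeros of $y$, $y'$ and $W$. Sturm's comparison theorem gives $z_j\le r_j<c_j$. We prove by induction that $z_{j+1}>c_j$.

Write $z:=z_j$. By the induction hypothesis, or trivially if $j=0$, $y'$ has the sign $(-1)^j$ on $[z,c_j)$, and so does $W'(z)$. Hence $\cE(z)>0$. On $[z,c_j)$ the quotient $q:=W/y'$ satisfies $q(z)=0$ and $q'=\cE/y'^2$. We integrate \eqref{ident}, writing $2yW=q\,(y^2)'$, and obtain after an integration by parts
\begin{equation}\label{key}
r\cE(r)=z\cE(z)+\int_z^rq'(x)\big(e(r)-\mu y(x)^2\big)\dd x\qquad(z<r<c_j).
\end{equation}
The bracket is nonnegative by Step~1, and positive for $x$ near $r$. So $\cE$ cannot have a first zero in $(z,c_j)$. Therefore $q'>0$ and $W\neq0$ on this interval. Letting $r\nearrow c_j$ in \eqref{key}, Fatou's lemma gives
\[
c_j\cE(c_j)\ge\mu\int_z^{c_j}q'(x)\big(y(c_j)^2-y(x)^2\big)\dd x>0 .
\]
Since $\cE(c_j)=-y''(c_j)W(c_j)$, we also have $W(c_j)\ne0$. Thus $z_{j+1}>c_j$.

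\step{3}{Conclusion.}
By Step~2, $\tilde\phi(z_j)-\phi(z_j)<\pi/2$ for all $j$. Letting $j\to\infty$, we find
\[
\Delta_\alpha:=\omega_\mu(3w_\alpha^2)-\omega_\mu(w_\alpha^2)\le\frac\pi2,
\]
while $\Delta_\alpha>0$ by \eqref{deriv}. Multiplying \eqref{tangent} by $e^{-\ii\omega_\mu(w_\alpha^2)}$ and taking imaginary parts gives
\[
\alpha\,\rho_\mu(w_\alpha^2)\,\frac{\mathrm d}{\mathrm d\alpha}\omega_\mu(w_\alpha^2)=\rho_\mu(3w_\alpha^2)\sin\Delta_\alpha>0 .
\]
By continuity, $\omega_\mu(w_\alpha^2)\to0$ as $\alpha\to0$. Finally, \eqref{bound} applied to $(w_\alpha,0,0)$ shows that $\omega_\mu(w_\alpha^2)$ is unbounded as $\alpha\to\infty$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BDW} T.~Bartsch, E.~N. Dancer, Z.-Q. Wang, A Liouville theorem, a-priori bounds, and bifurcating branches of positive solutions for a nonlinear elliptic system, \emph{Calc. Var. Partial Differential Equations} 37 (2010), 345--361.

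\bibitem{Cof} C.~V. Coffman, Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions, \emph{Arch. Rational Mech. Anal.} 46 (1972), 81--95.

\bibitem{CGY} C.~Cort\'azar, M.~Garc\'ia-Huidobro, C.~S. Yarur, On the uniqueness of sign changing bound state solutions of a semilinear equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 599--621.

\bibitem{Dan} E.~N. Dancer, Global structure of the solutions of non-linear real analytic eigenvalue problems, \emph{Proc. London Math. Soc.} 27 (1973), 747--765.

\bibitem{EW1} G.~Ev\'equoz, T.~Weth, Real solutions to the nonlinear Helmholtz equation with local nonlinearity, \emph{Arch. Ration. Mech. Anal.} 211 (2014), 359--388.

\bibitem{EW2} G.~Ev\'equoz, T.~Weth, Dual variational methods and nonvanishing for the nonlinear Helmholtz equation, \emph{Adv. Math.} 280 (2015), 690--728.

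\bibitem{LMW} H.~Li, O.~H. Miyagaki, Z.-Q. Wang, Global bifurcations of nodal solutions for coupled elliptic equations, arXiv:2502.08912.

\bibitem{Loj} S.~{\L}ojasiewicz, Triangulation of semi-analytic sets, \emph{Ann. Scuola Norm. Sup. Pisa} (3) 18 (1964), 449--474.

\bibitem{MMP} R.~Mandel, E.~Montefusco, B.~Pellacci, Oscillating solutions for nonlinear Helmholtz equations, \emph{Z. Angew. Math. Phys.} 68 (2017), Art.~121.

\bibitem{MSdual} R.~Mandel, D.~Scheider, Dual variational methods for a nonlinear Helmholtz system, arXiv:1710.04526.

\bibitem{MS} R.~Mandel, D.~Scheider, Bifurcations of nontrivial solutions of a cubic Helmholtz system, \emph{Adv. Nonlinear Anal.} 9 (2020), 1026--1045. Statement numbers refer to the preprint arXiv:1811.00789 of November 2018.

\bibitem{Q} P.~Quittner, Liouville theorem and a priori estimates of radial solutions for a non-cooperative elliptic system, arXiv:2108.13727.

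\bibitem{Rab} P.~H. Rabinowitz, Some global results for nonlinear eigenvalue problems, \emph{J. Funct. Anal.} 7 (1971), 487--513.

\bibitem{Sch} D.~Scheider, \emph{On a nonlinear Helmholtz system}, Dissertation, Karlsruhe Institute of Technology, 2019.

\bibitem{Tang} M.~Tang, Uniqueness of bound states to $\Delta u-u+|u|^{p-1}u=0$ in $\R^n$, $n\ge3$, \emph{Invent. Math.} (2026), arXiv:2409.06915.

\end{thebibliography}

\end{document}
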